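\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hg}{h_{\mathrm{gen}}}
\newcommand{\vU}{\mathbf{v}^{\mathrm{Ulrich}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
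\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{Ulrich bundles and the cohomology of general sheaves on bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the Chern characters of Ulrich bundles, and of stable Ulrich bundles, on every bielliptic surface and for every polarization. If the rank is at least two and the discriminant is positive, the numerical conditions are sufficient, and the determinant can be prescribed. We also solve the weak Brill-Noether problem on these surfaces for all Mukai vectors of positive rank. For positive discriminant, we compute the cohomology of the general sheaf in every irreducible component of the moduli space.
\end{abstract}

\section{Introduction}

In \cite{mason}, Mason began the study of two related questions on a bielliptic surface: which Chern characters belong to Ulrich bundles, and what is the cohomology of a general semistable sheaf. We answer both, for arbitrary polarizations.

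Let $S=(A\times B)/G$ be a complex bielliptic surface, and put $n=\ord(\omega_S)$ and $\lambda=|G|/n$. The lattice $\Num(S)$ has a standard basis $A_0,B_0$ with $A_0^2=B_0^2=0$ and $A_0\cdot B_0=1$. This notation and the seven types of bielliptic surfaces are recalled in Section 2. We denote by $H$ an ample divisor, of numerical class $aA_0+bB_0$.

\subsection*{Ulrich bundles}

A non-zero sheaf $E$ on $S$ is \emph{Ulrich} if $E(-H)$ and $E(-2H)$ have no cohomology \cite{esw}. Examples of rank two were found by Beauville \cite{beauville}; see also Casnati \cite{casnati}. Mason \cite[Thm. 1.3]{mason} considers generic primitive polarizations with $b\geq\lambda$. For types $1,2,3,5$ he realizes every numerically admissible Mukai vector by a direct sum of Ulrich line bundles. For types $4,6,7$ he constructs Ulrich bundles of each rank $r\geq2$, but does not list the Mukai vectors that occur. Our first result gives the full list, with no hypothesis on $H$, and decides when the bundle can be chosen stable.

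\begin{Thm}\label{main}
Let $S$ be a bielliptic surface and let $H$ be any ample divisor. The Mukai vector of an Ulrich bundle has the form
\[
\vU(r,x,y):=\bigl(r,\ rH+xA_0+yB_0,\ 2rab\bigr),\qquad r\geq1,\quad x,y\geq0,\quad bx+ay=rab.
\]
Conversely, let $\bv=\vU(r,x,y)$ be such a vector.
\begin{itemize}
\item[$1)$] If $xy>0$, there is an Ulrich bundle with Mukai vector $\bv$ if and only if $r\geq2$. In that case every line bundle of numerical class $c_1(\bv)$ is the determinant of a $\mu_H$-stable Ulrich bundle with Mukai vector $\bv$. The $\mu_H$-stable Ulrich bundles are dense among the $\mu_H$-semistable bundles with Mukai vector $\bv$, and their moduli space is generically smooth of pure dimension $2xy+1$.
\item[$2)$] If $xy=0$, there is an Ulrich bundle, respectively a stable Ulrich bundle, with Mukai vector $\bv$ if and only if $r$ is as in Table \ref{ranks}.
\end{itemize}
\end{Thm}

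\begin{table}[ht]
\centering
\caption{Ranks of Ulrich bundles with $xy=0$}\label{ranks}
\begin{tabular}{l c c}
\hline
Type & Ulrich bundles & stable Ulrich bundles\\
\hline
$1$, $2$ & all $r$ & $1,2$\\
$3$ & all $r$ & $1,2,4$\\
$4$, with $b$ odd & all $r$ & $1,4$\\
$4$, with $b$ even & $2\mid r$ & $2,4$\\
$5$ & all $r$ & $1,3$\\
$6$, with $3\nmid b$ & all $r$ & $1,3$\\
$6$, with $3\mid b$ & $3\mid r$ & $3$\\
$7$ & $r\geq2$ & $2,3,6$\\
\hline
\end{tabular}
\end{table}

Taking $(x,y)=(a,(r-1)b)$, we see that every polarized bielliptic surface carries stable Ulrich bundles of every rank $r\geq2$. Ulrich line bundles exist exactly when $S$ has type $1,2,3,5$ or $\lambda\nmid b$. This corrects \cite[Thm. 1.3(2)]{mason} for types $4$ and $6$; see Remark \ref{corrections}.

\subsection*{The weak Brill-Noether property}

Let $\MM_H(\bv)$ be the stack of Gieseker semistable sheaves with Mukai vector $\bv$. We say that a sheaf has \emph{natural cohomology} if at most one of its cohomology groups is non-zero, and that $\MM_H(\bv)$ has the \emph{weak Brill-Noether property} if it contains such a sheaf. Coskun, Nuer and Yoshioka \cite{cny} settled this property on abelian surfaces. On bielliptic surfaces, Mason treats line bundles and certain isotropic vectors \cite[Prop. 1.2, Prop. 3.8]{mason} and leaves the general case open. The answer involves the following invariants.

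\begin{Def}\label{exceptional}
Let $\bv=(r,xA_0+yB_0,s)$, with $r\geq1$ and $k:=\bv^2/2=xy-rs>0$. We call $\bv$ \emph{exceptional} if $nk\mid x$, $\lambda\mid y$ and $k\mid s$. In that case we set
\[
q_H=\frac{brx}{\lambda(bx^2+ak)},\qquad e_H=\frac{|y|}{\lambda}-m_H|s|,
\]
where $m_H$ is the least integer $>|q_H|$ if $y>0$, and the least integer $\geq|q_H|$ if $y\leq0$.
\end{Def}

\begin{Thm}\label{main2}
Let $H$ be any ample divisor and let $\bv=(r,xA_0+yB_0,s)$, with $r\geq1$ and $k=\bv^2/2>0$. The general sheaf in each irreducible component of $\MM_H(\bv)$ has natural cohomology, with exactly the following exceptions.
\begin{itemize}
\item[$1)$] If $r=1$ and $x,y<0$, then $(h^0,h^1,h^2)=(0,k,s+k)$ on every component.
\item[$2)$] If $r=n=k=2$, $x,y<0$, $2\mid x$ and $\lambda\mid y$, then there is one component whose general sheaf is not locally free and has $(h^0,h^1,h^2)=(0,1,s+1)$.
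\item[$3)$] If $\bv$ is exceptional and $e=e_H>0$, then there is one component whose general sheaf has
\[
(h^0,h^1,h^2)=\begin{cases}(e+s^+,\ e+s^-,\ 0)&\text{if }y>0,\\ (0,\ e+s^-,\ e+s^+)&\text{if }y<0,\end{cases}\qquad s^\pm=\max(\pm s,0).
\]
\end{itemize}
\end{Thm}

\begin{Cor}\label{wbncor}
Suppose that $r\geq2$, $\bv^2>0$ and $\MM_H(\bv)\neq\varnothing$. The weak Brill-Noether property fails if and only if $S$ has type $4$, $6$ or $7$, the vector $\bv$ is exceptional, and $e_H>0$.
\end{Cor}

The case $\bv^2=0$ is settled in Proposition \ref{wbniso}. Failure can occur when $c_1(\bv)$ is ample, and it depends on the polarization. For instance, for $\bv=(11,6A_0+2B_0,1)$ on a surface of type $7$, it occurs exactly when $a>30b$. By contrast, on an abelian surface of Picard rank two containing an elliptic curve, the property always holds for positive slope \cite{cny}.

Following \cite{cny}, we move a general sheaf through a family of Bridgeland stability conditions and study the walls where it is destabilized. Walls on bielliptic surfaces were classified by Nuer \cite{nuer}; in Section 4 we prove the version we need, which applies to every component and to non-generic polarizations. The Fourier-Mukai transform to the dual abelian surface, used in \cite{cny}, is replaced here by the direct image along the Albanese map. The exceptions in case 3) come from bundles pulled back from the Albanese curve.

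\section{Background material}

\subsection*{Bielliptic surfaces}

We refer to \cite{serrano} and \cite[Section 2]{nuer}. The group $G$ acts on the elliptic curve $A$ by translations, and on the elliptic curve $B$ with quotient $\mathbb P^1$. Let $\rho:A\times B\to S$ be the quotient map. The projections induce the Albanese map $f:S\to C:=A/G$, which is smooth with fibers of class $B=\lambda B_0$, and a fibration $g:S\to\mathbb P^1$ with general fiber of class $A=nA_0$. The nef and effective cones are both spanned by $A_0$ and $B_0$.

We have $\omega_S\in\Pic^0(S)=f^*\Pic^0(C)$. If $\Pic^\tau(S)$ denotes the group of numerically trivial line bundles, then $\Pic^\tau(S)/\Pic^0(S)\cong H^2(S,\ZZ)_{\mathrm{tor}}$. An element of $\Pic^\tau(S)$ is trivial on the fibers of $f$ if and only if it lies in $\Pic^0(S)$.

\begin{table}[ht]
\centering
\caption{The seven types}\label{types}
\begin{tabular}{c c c c c c c c}
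\hline
Type & 1&2&3&4&5&6&7\\
\hline
$n$ &2&2&4&4&3&3&6\\
$\lambda$ &1&2&1&2&1&3&1\\
$|H^2(S,\ZZ)_{\mathrm{tor}}|$ &4&2&2&1&3&1&1\\
\hline
\end{tabular}
\end{table}

Let $G_0\subset G$ be the cyclic subgroup of order $\lambda$ that acts on $B$ by translations. The canonical cover is the abelian surface $\pi:X=(A\times B)/G_0\to S$, with Galois group $\Gamma\cong\ZZ/n\ZZ$. For $j\mid n$ let $\pi_j:S_j\to S$ be the intermediate cover of degree $j$. It carries a fibration $f_j:S_j\to C_j$ obtained from $f$ by base change. For $S$ of type $3$, $4$, $7$, the surface $S_2$ has type $1$, $2$, $5$ respectively, and for $S$ of type $7$ the surface $S_3$ has type $1$.

The Mukai vector of $E\in D^b(S)$ is $\bv(E)=\ch(E)$. We abbreviate $(r,xA_0+yB_0,s)$ to $(r,x,y,s)$. Then $\chi(E)=s$, and the pairing $\langle\bv(E),\bv(E')\rangle=-\chi(E,E')$ is
\[
\langle(r,x,y,s),(r',x',y',s')\rangle=xy'+x'y-rs'-r's.
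\]
We call $\bu=(r,x,y,s)$ \emph{induced} if $\bu=\pi_*\bw$ for a $\Gamma$-invariant Mukai vector $\bw$ on $X$. Necessarily $\bw=\pi^*\bu/n=(\frac rn,\frac xnA_X+\frac y\lambda B_X,s)$, where $A_X,B_X$ are the images of the two factors in $X$. For suitable bases $e_1,e_2$ of $H_1(A,\ZZ)$ and $e_1',e_2'$ of $H_1(B,\ZZ)$, the group $H_1(X,\ZZ)$ has basis $e_1,e_2,(e_1+e_1')/\lambda,e_2'$. So $A_X=e_1\wedge e_2$ and $B_X=e_1'\wedge e_2'$ span a primitive sublattice, and
\begin{equation}\label{induced}
\bu\text{ is induced}\iff n\mid r,\quad n\mid x,\quad\lambda\mid y.
\end{equation}
In particular, the pairing of two induced vectors is divisible by $n$.

For $E\in D^b(S)$ we write $\hg^i(E)=h^i(S,E\otimes\alpha)$, with $\alpha\in\Pic^0(S)$ general. By a \emph{pullback} we always mean a shift of $f^*V$, where $V$ is a stable bundle or the structure sheaf of a point on $C$. Its Mukai vector has the form $(r,0,\lambda d,0)$, and pullbacks with a given Mukai vector depend on one parameter.

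\subsection*{Stable sheaves}

Let $\MM^\mu_H(\bv)\supset\MM_H(\bv)$ be the stack of $\mu_H$-semistable torsion-free sheaves. By deformation theory, each of its irreducible components has dimension at least $-\chi(E,E)=\bv^2$. The walls for $\bv$ in the ample cone are rational and locally finite. Slope semistability is constant between consecutive walls and is preserved when the polarization reaches a wall \cite[Section 4.C]{hl}.

We will use the following fact on $X$; see \cite{mukai}, \cite{yoshioka} and \cite[Thm. 3.1]{bm}. Let $\bw$ be an isotropic Mukai vector whose pairing with some Mukai vector is $1$. Then, for one choice of sign, the stable sheaves with Mukai vector $\pm\bw$ have a fine moduli space $Y_\bw$. It is an abelian surface, and the universal sheaf induces an equivalence $D^b(X)\cong D^b(Y_\bw)$.

\subsection*{Bridgeland stability}

For $\beta\in\Num(S)_{\mathbb Q}$ put $\ch^\beta=e^{-\beta}\ch$ and $\deg_\beta=H\cdot\ch_1^\beta$. Let $\mathcal A_\beta\subset D^b(S)$ be the heart generated by the torsion sheaves, the $\mu_H$-semistable sheaves with $\deg_\beta>0$, and the shifts $F[1]$ of $\mu_H$-semistable sheaves with $\deg_\beta F\leq0$. For $t>0$, the central charge $Z=-\ch_2^\beta+t\rk+i\deg_\beta$ defines a stability condition $\sigma_{\beta,t}$ with heart $\mathcal A_\beta$ and slope
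\[
\nu_t=\frac{\ch_2^\beta-t\rk}{\deg_\beta}.
\]
The following properties are standard, and hold on $X$ as well; see \cite{bridgeland}, \cite{toda}, \cite{huybrechts}, \cite[Lemma 2.7, Thm. 3.5]{bms} and the account for arbitrary surfaces in \cite[Section 6]{ms}.
\begin{itemize}
\item[(B1)] The semistable objects of a given slope form an abelian category of finite length, preserved by $-\otimes\omega_S$. They satisfy $\bv^2\geq0$, because all effective divisors are nef. Those with a given Mukai vector form an open substack of finite type in the stack of complexes.
\item[(B2)] For fixed $\beta$ and $\bv$, stability and semistability change only at a discrete set of rational values of $t$. An object that is semistable on just one side of such a value is strictly semistable there.
\item[(B3)] The stable objects with $\deg_\beta=0$ are the structure sheaves of points and the shifts $F[1]$ of $\mu_H$-stable bundles with $\deg_\beta F=0$.
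\item[(B4)] The following are stable for $t\gg0$: a $\mu_H$-stable sheaf with $\deg_\beta>0$, the shift of a $\mu_H$-stable bundle with $\deg_\beta<0$, and a pure one-dimensional sheaf that is stable for the slope $\ch_2^\beta/\deg_\beta$. A Gieseker semistable sheaf with $\mu_H>0$ is $\sigma_{0,t}$-semistable for $t\gg0$. Conversely, an object that is semistable for all $t\gg0$ is a torsion sheaf, or a $\mu_H$-semistable sheaf, or has $\mu_H$-semistable $\mathcal H^{-1}$ and $\mathcal H^0$ of finite length.
\end{itemize}
The Mukai lattice has signature $(2,2)$ and $\ker Z$ is negative definite. So the vectors of semistable objects of a given slope lie in the closed positive cone of a space of signature $(1,2)$. Two such vectors satisfy
\begin{equation}\label{cone}
\langle\bv,\bv'\rangle\geq0,\quad\text{with equality only if $\bv,\bv'$ are isotropic and proportional.}
\end{equation}

\subsection*{Ulrich bundles}

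The next lemma is usually stated for very ample $H$. Its numerical part is as in \cite[Prop. 4.1, Rem. 4.2]{mason}.

\begin{Lem}\label{ulrichbasic}
An Ulrich sheaf $E$ on $(S,H)$ is locally free and Gieseker semistable, its stable factors are Ulrich, and its Mukai vector is one of the vectors $\vU(r,x,y)$.
\end{Lem}

\begin{proof}
For general $\alpha\in\Pic^0(S)$, all the sheaves $E\otimes\alpha\otimes\omega_S^j$ are Ulrich, so $\pi^*(E\otimes\alpha)$ is Ulrich for $\pi^*H$. In the same way, after a further general twist, its inverse image under multiplication by $2$ on $X$ is Ulrich for a divisor numerically equivalent to $4\pi^*H$. This divisor is very ample, so the inverse image is locally free and semistable \cite[Thm. 2.3]{beauville}, \cite[Thm. 2.9]{ch}. Both properties descend to $E$.

Let $E'\subset E$ have the same reduced Hilbert polynomial as $E$. For $j=1,2$ we have $H^0(E'(-jH))=0$ and $H^2((E/E')(-jH))=0$. By semistability, also $H^2(E'(-H))=0$ and $H^0((E/E')(-2H))=0$. All Euler characteristics vanish, so $E'$ and $E/E'$ are Ulrich. Finally, write $\bv(E(-H))=(r,x,y,0)$. Then $\chi(E(-2H))=0$ means $bx+ay=rab$, and the Bogomolov inequality gives $xy\geq0$.
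\end{proof}

\section{Weak Brill-Noether for isotropic Mukai vectors}

\begin{Lem}\label{semihom}
Let $F$ be a $\mu_H$-semistable sheaf with isotropic Mukai vector $(r,x,y,s)$. Then $F$ is an iterated extension of $\mu_H$-stable bundles with Mukai vectors proportional to $\bv(F)$. If $F$ is $\mu_H$-stable, then
\[
\rho^*F\cong\bigoplus_jV_j\boxtimes P_j,
\]
where $V_j$ and $P_j$ are stable bundles on $A$ and $B$, of slopes $ny/r$ and $\lambda x/r$.
\end{Lem}

\begin{proof}
The first claim follows from the Hodge index theorem and the Bogomolov inequality for the double duals of the $\mu_H$-stable factors. If $F$ is $\mu_H$-stable, then $\rho^*F$ is polystable \cite[Lemma 3.2.3]{hl}, and for the same reason its summands are isotropic with equal $c_1/\rk$. They are therefore simple semi-homogeneous bundles \cite[Thm. 5.8]{mukai}. Such a bundle is determined by $c_1/\rk$ up to a twist by $\Pic^0(A\times B)$ \cite[Sections 6--7]{mukai}, and an exterior product of stable bundles is one of them.
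\end{proof}

Thus for isotropic vectors slope and Gieseker stability agree and do not depend on $H$. We simply speak of stable and semistable sheaves in this case.

\begin{Lem}\label{isocoh}
Let $F$ be a stable bundle with isotropic Mukai vector $(r,x,y,s)$.
\begin{itemize}
\item[$1)$] If $s\neq0$, the cohomology of $F$ lies in degree $0$ if $x,y>0$, in degree $1$ if $xy<0$, and in degree $2$ if $x,y<0$.
\item[$2)$] If $y=0$, then $\hg^i(F)=0$ for all $i$.
\item[$3)$] If $x=0$, then either $Rf_*F=0$ or $F=f^*V$ is a pullback. With $d=\deg V$, the bundle $f^*V$ has $(h^0,h^1,h^2)=(d,d,0)$ if $d>0$, and $(0,-d,-d)$ if $d<0$.
\item[$4)$] If $x=0$, $\lambda\mid y$ and $\gcd(r,n)=1$, there is $N\in\Pic^\tau(S)$, unique modulo $\Pic^0(S)$, such that $F\otimes N$ is a pullback.
\end{itemize}
\end{Lem}

\begin{proof}
Parts 1) and 2) follow from Lemma \ref{semihom} and the K\"unneth formula. Let $x=0$, so that $P_j\in\Pic^0(B)$. The group $G$ permutes the summands $\bigoplus_{P_j\cong P}V_j\boxtimes P_j$ of $\rho^*F$, and it does so transitively because $F$ is indecomposable. Hence the $P_j$ form one orbit, whose length divides $r$. If this orbit is $\{\OO_B\}$, then $F$ is trivial on the fibers of $f$ and is a pullback. Otherwise $Rf_*F=0$. Since $R^1f_*\OO_S$ has degree zero, the Leray spectral sequence completes the proof of 3).

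The action of $G$ on $\Pic^0(B)$ is through the group of $n$-th roots of unity. In 4) the orbit is therefore a fixed point $P$, and $P^n\cong\OO_B$ because these roots sum to zero. If $jr\equiv1\pmod n$, then $F\otimes(\det F)^{-j}$ is a pullback. As $\lambda\mid y$, the line bundle $\det F$ is numerically equivalent to a pullback, which gives $N$. Uniqueness follows by restricting to a fiber.
\end{proof}

Conversely, $f^*V$ is stable when $V$ is: it is semistable, and its stable factors are pullbacks of bundles with the same slope as $V$.

\begin{Lem}\label{isoobjects}
The $\sigma_{\beta,t}$-stable objects with isotropic Mukai vector are the shifts, lying in $\mathcal A_\beta$, of stable sheaves with isotropic Mukai vector. In particular they do not depend on $t$. If such an object $F$ has $\chi(F)=0$ and is not a pullback, then $\hg^i(F)=0$ for all $i$.
\end{Lem}

\begin{proof}
By \eqref{cone}, the stable factors of an isotropic semistable object have proportional Mukai vectors, so there are no walls. The first claim now follows from (B3), (B4) and Lemma \ref{semihom}. In the last case of (B4), the Bogomolov inequality for $\mathcal H^{-1}$ forces $\mathcal H^0=0$.

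For bundles, the last claim is in Lemma \ref{isocoh}. A one-dimensional isotropic stable sheaf $F$ with $\chi(F)=0$ lives on a fiber of $f$ or of $g$. In the first case it is a line bundle of degree zero on that fiber, so it is acyclic or a pullback. In the second case $\rho^*F$ is semistable, hence an iterated extension of line bundles of degree zero on curves $A\times\{p\}$. A general twist of these is acyclic.
\end{proof}

\begin{Prop}\label{wbniso}
Let $\bv=(r,x,y,s)$ be isotropic, with $r\geq1$ and $\MM_H(\bv)\neq\varnothing$. The weak Brill-Noether property fails if and only if $x=0$, $y\neq0$, $\lambda\mid y$, $\gcd(r,n)=1$, and either $S$ has type $4$ or $6$, or $S$ has type $7$ and $\gcd(r,y)=1$.
\end{Prop}

\begin{proof}
By Lemma \ref{isocoh} we may assume $x=0\neq y$. Let $F\in\MM_H(\bv)$. By Lemma \ref{isocoh}(3) there are no extensions between a stable factor that is a pullback and one that is not. So if some factor is a pullback, then $F$ has a pullback as a subsheaf and another as a quotient, and $H^0(F)$ or $H^2(F)$ is non-zero. Therefore $F$ is acyclic if and only if none of its factors is a pullback.

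Under the stated conditions, $F$ has a stable factor of rank prime to $n$. Indeed, $n$ is a prime power for types $4$ and $6$, and $F$ is stable for type $7$. Lemma \ref{isocoh}(4) applies to this factor, and $\Pic^\tau(S)=\Pic^0(S)$, so it is a pullback. Thus the property fails.

For types $1,2,3,5$, take the direct sum of the factors of $F$ and twist each pullback by an element of $\Pic^\tau(S)\smallsetminus\Pic^0(S)$. The result is acyclic.

For types $4,6,7$, let $j>1$ divide $n$. Then $S_j$ has a numerically trivial line bundle $N$ that is non-trivial on the fibers of $f_j$. If $V$ is semistable on $C_j$, of rank $r'$ and degree $d$, then $\pi_{j*}(N\otimes f_j^*V)$ is semistable and acyclic, with Mukai vector $(jr',0,\lambda d,0)$. This settles the case where $\lambda\mid y$ and $\gcd(r,n)>1$. If $\lambda\nmid y$, every pullback among the factors of $F$ has rank divisible by $\lambda$, so it can be replaced by one of these bundles. Finally, for type $7$ a non-primitive $\bv$ is a sum of copies of $2\bv'$ and $3\bv'$, with $\bv'$ primitive, and both have just been treated.
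\end{proof}

\begin{Rem}\label{corrections}
For line bundles of class $yB_0$ on types $4,6,7$, the property fails exactly when $y$ is a non-zero multiple of $\lambda$. The condition $|y|\geq\lambda$ in \cite[Prop. 1.2]{mason} should be replaced by this one: an effective divisor of class $yB_0$ is a sum of fibers of $f$, which forces $\lambda\mid y$. This accounts for the extra Ulrich line bundles in Table \ref{ranks}.

The stack $\MM_H(\bv)$ can be empty when $\bv^2=0$. For $\bv=(2,0,1,0)$ on type $2$, the $V_j$ of Lemma \ref{semihom} would be two line bundles of degree one permuted by $G$, whereas the orbits of $G$ in $\Pic^1(A)$ have four elements. So this vector must be excluded from part (1) of \cite[Thm. 1.1]{nuer}, as stated in the arXiv version. We do not use that theorem, and construct directly the sheaves that we need.
\end{Rem}

\section{Stability of the general sheaf}

In this section $\sigma=\sigma_{\beta,t}$, with $t$ rational. No genericity is assumed.

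\begin{Lem}\label{parameters}
Consider the $\sigma$-stable objects $F$ with Mukai vector $\bv$. Those with $F\not\cong F\otimes\omega_S$ depend on at most $\bv^2+1$ parameters. Those with $F\cong F\otimes\omega_S$ depend on at most $\bv^2$ parameters if $\bv^2>0$. If $\bv^2=0$, they depend on at most $2$ parameters and have the form $\pi_*F'$, with $F'$ stable and $\bv(F')$ invariant under $\Gamma$.
\end{Lem}

\begin{proof}
If $F\not\cong F\otimes\omega_S$, then $\Ext^2(F,F)=0$ and $\ext^1(F,F)=\bv^2+1$. Otherwise $F\cong\pi_*F'$ for some $F'\in D^b(X)$, by \cite[Prop. 2.5]{bm}. Give $X$ the stability condition with data $\pi^*H,\pi^*\beta,nt$. Then $\pi_*$ is conservative, is exact for the hearts, and preserves central charges, so $F'$ is stable. For $\bw=\bv(F')$ we get $\bw^2\geq0$ and $\ext^1(F',F')=\bw^2+2$.

For $\gamma\in\Gamma$ we have $\bw-\gamma^*\bw=(0,D,0)$ with $D\cdot\pi^*H=0$. By the Hodge index theorem,
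\[
\bv^2=\sum_{\gamma\in\Gamma}\langle\bw,\gamma^*\bw\rangle=n\bw^2-\frac12\sum_{\gamma\in\Gamma}(\bw-\gamma^*\bw)^2\geq n\bw^2,
\]
with equality only for invariant $\bw$. Since $\bv^2$ and $\bw^2$ are even, the claims follow.
\end{proof}

\begin{Lem}\label{pairingone}
Let $F$ be $\sigma$-stable, and let $\bu$ be an induced isotropic vector with $Z(\bu)\in\mathbb R_{>0}Z(F)$ and $\langle\bv(F),\bu\rangle=1$. Then $\bv(F)^2=0$.
\end{Lem}

\begin{proof}
Write $\bu=\pi_*\bw$ with $\bw$ invariant. Then $\bw^2=0$ and $\langle\bw,\pi^*\bv(F)\rangle=1$, so $Y_\bw$ is defined. For $F'\in Y_\bw$, the sheaf $\pi_*F'$ is semistable with primitive isotropic vector, hence stable. By Lemma \ref{isoobjects}, a shift $U$ of it is $\sigma$-stable with vector $\bu$, and it has the same slope as $F$. Since $U\otimes\omega_S\cong U\not\cong F$, the space $\Ext^\bullet(U,F)$ lies in degree one and has dimension one. By adjunction, $\Ext^\bullet(F',\pi^*F)$ has dimension one, in a fixed degree, for all $F'\in Y_\bw$. So the equivalence $D^b(X)\cong D^b(Y_\bw)$ sends $\pi^*F$ to a shifted line bundle, whose Mukai vector is isotropic.
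\end{proof}

\begin{Def}\label{decomposition}
A stable object $F$ is \emph{mobile} if $\bv(F)^2=0$, $F\cong F\otimes\omega_S$, and $F$ is not a pullback. A strictly semistable object with $\bv^2=2k>0$ has an \emph{isotropic decomposition} if its stable factors can be labelled $F_0,F_1,\dots,F_\ell$ so that $\bv_0=\bv(F_0)$ is isotropic, the objects $F_1,\dots,F_\ell$ are mobile and pairwise non-isomorphic with a common Mukai vector $\bu$, and one of the following holds:
\begin{itemize}
\item[(I)] $\langle\bv_0,\bu\rangle=1$ and $\ell=k$;
\item[(II)] $\langle\bv_0,\bu\rangle=n=k=2$, $\ell=1$, and $F_0$ is mobile.
\end{itemize}
\end{Def}

The name is taken from \cite{cny}. By Lemma \ref{parameters}, the Mukai vector of a mobile object is induced. The next statement is a form of the description of totally semistable walls, for which see \cite{nuer}. We prove it by a count with socle filtrations, in the spirit of \cite{cb}.

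\begin{Prop}\label{count}
Let $\bv^2>0$. In the stack of $\sigma$-semistable objects with Mukai vector $\bv$, the strictly semistable objects with no isotropic decomposition lie in a countable union of constructible subsets of dimension less than $\bv^2$.
\end{Prop}

\begin{proof}
Let $E$ be strictly semistable. Let $\bv_1,\dots,\bv_M$ be the vectors of its stable factors, with repetition, and put $p=\sum_{i<j}\langle\bv_i,\bv_j\rangle$. Thus $\bv^2=\sum\bv_i^2+2p$. Choose representatives $R_1,\dots,R_l$ of the factors up to twist by powers of $\omega_S$, and let $\varepsilon$ be the number of mobile ones.

Consider the socle filtration $0=E_0\subset E_1\subset\cdots$ of $E$ in the category of semistable objects of its slope, with semisimple layers $L_j=E_j/E_{j-1}$. Since $L_{j+1}$ is the socle of $E/E_j$, Serre duality gives
\[
\ext^1(E/E_j,L_j)-\hom(E/E_j,L_j)=\langle\bv(E/E_j),\bv(L_j)\rangle+\hom(L_j,L_{j+1}\otimes\omega_S).
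\]
The left side is the dimension of the stack of extensions of $E/E_j$ by $L_j$. By \eqref{cone}, the objects with these given layers therefore form a set of dimension at most
\[
p-\sum_j\hom(L_j,L_j)+\sum_j\hom(L_j,L_{j+1}\otimes\omega_S).
\]
Let $c_j$ be the vector of multiplicities of the stable objects in $L_j\otimes\omega_S^j$, with $c_j=0$ outside the range of the filtration. The two sums together equal $-\frac12\sum_{j\in\ZZ}\|c_j-c_{j+1}\|^2$. Each coordinate that is not identically zero contributes at most $-1$, and there are at least $l$ such coordinates. So the dimension is at most $p-l$.

Now let the $R_i$ vary, keeping all discrete data fixed; there are countably many choices of these data. By Lemma \ref{parameters}, and since pullbacks have one parameter, this adds at most $\sum_i(\bv(R_i)^2+1)+\varepsilon$. The resulting set has dimension at most
\[
\sum_i\bv(R_i)^2+p+\varepsilon\ \leq\ \bv^2-p+\varepsilon.
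\]
It remains to show that $E$ has an isotropic decomposition if $p\leq\varepsilon$.

Form a graph on $\{1,\dots,M\}$ by joining $i$ and $j$ when $\langle\bv_i,\bv_j\rangle>0$. By \eqref{cone} and $\bv^2>0$ it is connected, so $M-1\leq p\leq\varepsilon\leq M$. The pairing of two mobile factors is divisible by $n$. If $\varepsilon=M$, then $n(M-1)\leq p\leq M$. Hence $n=M=p=2$, which is case (II). If $\varepsilon=M-1$, the graph is a tree and all its edges have pairing $1$. The $M-1$ distinct mobile factors are then mutually orthogonal, and each has pairing $1$ with the remaining factor $F_0$. Their vectors are proportional by \eqref{cone}, hence equal. Lemma \ref{pairingone} gives $\bv(F_0)^2=0$, which is case (I).
\end{proof}

Call a torsion-free sheaf $E$ with $\bv(E)^2>0$ \emph{typical} if the following holds for all polarizations and all rational $\beta,t$: whenever $E$ or $E[1]$ is strictly $\sigma_{\beta,t}$-semistable, it has an isotropic decomposition. These are countably many conditions. By Proposition \ref{count}, \emph{a very general sheaf in any irreducible component of $\MM^\mu_H(\bv)$ is typical.} If it is locally free, so that dualizing is an isomorphism of stacks near it, its dual is also very general, hence typical.

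\begin{Cor}\label{trichotomy}
A typical $\mu_H$-semistable sheaf $E$, of rank $r$ and with $\bv(E)^2=2k$, satisfies one of the following:
\begin{itemize}
\item[$a)$] $E$ is a $\mu_H$-stable bundle;
\item[$b)$] $E$ is $\mu_H$-stable and $E^{**}$ is isotropic; either $r=1$ and $E^{**}/E$ has length $k$, or $r=n=k=2$, $E^{**}$ is mobile and $E^{**}/E$ has length $1$;
\item[$c)$] $E$ is an iterated extension of stable bundles $F_0,\dots,F_\ell$ of the same $\mu_H$-slope, as in Definition \ref{decomposition}.
\end{itemize}
\end{Cor}

\begin{proof}
For $\beta=c_1(E)/r$, the object $E[1]$ is semistable with $\deg_\beta=0$. We apply (B3). If $E[1]$ is stable we get $a)$. If it has an isotropic decomposition in which no factor is a point, we get $c)$. Otherwise one of $\bv_0,\bu$ is the class of a point, and $\langle\bv_0,\bu\rangle$ is the rank of a bundle factor. In case (I) that factor is a line bundle, which is not mobile, so it is $F_0$. In case (II) it is mobile of rank $2$. In both cases there is just one bundle factor, which gives $b)$.
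\end{proof}

The following lemma plays the role of the lattice computations of \cite{cny} in Picard rank two.

\begin{Lem}\label{signs}
Let $\bu_i=(r_i,x_i,y_i,s_i)$, $i=1,2$, be the two vectors of an isotropic decomposition, in either order.
\begin{itemize}
\item[$1)$] If $r_1r_2>0$, then $x_1x_2$, $y_1y_2$ and $s_1s_2$ are non-negative. In case (I), $x_1/r_1$ and $x_2/r_2$ are Farey neighbors.
\item[$2)$] Suppose that all entries of $\bu_1$ are positive, and that $r_2>0$ or $c_1(\bu_2)$ is nef and non-zero. Then $s_2\geq0$.
\end{itemize}
\end{Lem}

\begin{proof}
In case (II) we divide $r_i$ and $x_i$ by $2$, using \eqref{induced}. So we may assume that the $\bu_i$ are integral isotropic vectors with pairing $1$. An integral matrix of rank one is a product of an integral column and an integral row, so we can write $\bu_i=(\gamma_i\gamma_i',\delta_i\gamma_i',\gamma_i\delta_i',\delta_i\delta_i')$. Then
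\[
1=\langle\bu_1,\bu_2\rangle=-(\gamma_1\delta_2-\gamma_2\delta_1)(\gamma_1'\delta_2'-\gamma_2'\delta_1').
\]
Thus the two fractions $x_i/r_i=\delta_i/\gamma_i$ are Farey neighbors, and so are the two fractions $y_i/r_i=\delta_i'/\gamma_i'$. Farey neighbors never have opposite signs, and $s_i=x_iy_i/r_i$. This proves 1), and also 2) when $r_2>0$. If $r_2\leq0$ and $s_2<0$, then $\langle\bu_1,\bu_2\rangle=(x_1y_2+x_2y_1)-r_1s_2-r_2s_1\geq2$, a contradiction.
\end{proof}

\begin{Lem}\label{crossing}
Let $\bv^2>0$, and let $E$ be a bundle with Mukai vector $\bv$ that is $\mu_{H_0}$-semistable for some polarization $H_0$. Then, for every $H$, the stack $\MM_H(\bv)$ contains a bundle whose determinant is algebraically equivalent to $\det E$.
\end{Lem}

\begin{proof}
Only finitely many walls lie between $H_0$ and $H$. So it is enough to find such a bundle that is Gieseker semistable for $H_0$ and, for each side of $H_0$, one that is slope semistable on that side. After deforming $E$, we may assume that it is typical. If it is $\mu_{H_0}$-stable, we are done.

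Otherwise we are in case $c)$ of Corollary \ref{trichotomy}. Put $T=F_1\oplus\dots\oplus F_\ell$. Since $\langle\bv_0,\bu\rangle>0$, there are extensions
\[
0\to F_0\to E_+\to T\to0,\qquad 0\to T\to E_-\to F_0\to0
\]
whose classes have all $\ell$ components non-zero. The $F_i$ are pairwise non-isomorphic. Hence the non-zero proper saturated subsheaves of the same $\mu_{H_0}$-slope have vectors $\bv_0+j\bu$ with $0\leq j<\ell$ in $E_+$, and $j\bu$ with $0<j\leq\ell$ in $E_-$. For any linear form $\varphi$ on the Mukai lattice, one of the two bundles is therefore not destabilized by these subsheaves with respect to $\varphi/\rk$. Take $\varphi=\chi$, or $\varphi=H'\cdot c_1$ with $H'$ close to $H_0$.
\end{proof}

\section{Weak Brill-Noether for Mukai vectors of positive square}

Let $\bv=(r,x,y,s)$, with $r\geq1$ and $k=xy-rs>0$. If $\bv$ is exceptional, the identity $1=(x/k)y-r(s/k)$ shows that
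\begin{equation}\label{coprime}
s\neq0,\qquad\gcd(r,n)=1.
\end{equation}
For exceptional $\bv$ and $q\in\ZZ$ we put
\[
\bu(q)=\frac1k(q\lambda x,\ x,\ q\lambda s,\ s),\qquad\bv(q)=\bv-k\bu(q)=(r-q\lambda x,\ 0,\ y-q\lambda s,\ 0).
\]
These vectors are isotropic with pairing $1$, and $\bu(q)$ is induced. If $qx>0$, substituting $y=(k+rs)/x$ gives
\begin{equation}\label{slopes}
\mu_H(\bu(q))-\mu_H(\bv)=\frac b\lambda\left(\frac1q-\frac1{q_H}\right).
\end{equation}

\begin{Lem}\label{pullbackfactor}
Let $\bv=\bv_0+k\bu$ be an isotropic decomposition as in case (I), with $\bv_0=(r_0,0,\lambda d,0)$ for some $d\in\ZZ$. Then $\bv$ is exceptional, and $\bv_0=\bv(q)$, $\bu=\bu(q)$ for some $q\in\ZZ$. This applies to every isotropic decomposition in which some factor is a pullback.
\end{Lem}

\begin{proof}
Write $\bu=(r',x',\lambda y',s')$ with $n\mid x'$. Then $x=kx'$, $s=ks'$ and $\lambda\mid y$, so $\bv$ is exceptional. From $1=\lambda dx'-r_0s'$ we get $\gcd(\lambda x',s')=1$. So $r's'=\lambda x'y'$ implies $(r',y')=q(\lambda x',s')$ with $q\in\ZZ$. The last sentence holds because pullbacks are not mobile.
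\end{proof}

\begin{Lem}\label{limit}
Let $F\in\mathcal A_0$ have $\deg_0F>0$ and be $\sigma_{0,t}$-semistable for all $t>0$. If $\chi(F)<0$, then $\hg^0(F)=0$. If $\chi(F)>0$, then $\hg^1(F)=0$.
\end{Lem}

\begin{proof}
Call $W\in D^b(C)$ positive if it is a semistable sheaf of positive degree, possibly torsion, or the shift $V[1]$ of a semistable bundle of negative degree. Then $f^*W$ lies in $\mathcal A_0$, is semistable for all $t$ by Lemma \ref{isoobjects}, and satisfies $\nu_t(f^*W)\to0$ as $t\to0$.

Since $C$ is elliptic, $Rf_*F$ is a direct sum of shifts of semistable sheaves, and $\hg^i(F)\neq0$ if and only if one summand is $W[-i]$ with $W$ positive. For $i=0$, adjunction gives a non-zero map $f^*W\to F$. For $i=1$, duality gives a non-zero map $F\to f^*W\otimes\omega_S$. Comparing slopes as $t\to0$, we get $\chi(F)\geq0$ and $\chi(F)\leq0$ respectively.
\end{proof}

The case $\chi=0$ is the one needed for Ulrich bundles. We treat it by moving $\beta$ in the direction of the fiber of $f$.

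\begin{Prop}\label{chizero}
Let $E$ be a typical $\mu_H$-semistable sheaf with $\bv(E)=(r,x,y,0)$ and $x,y>0$. Then $\hg^i(E)=0$ for all $i$.
\end{Prop}

\begin{proof}
By Lemma \ref{pullbackfactor} and \eqref{coprime}, no isotropic decomposition of $E$ involves a pullback. In case $c)$ of Corollary \ref{trichotomy}, all factors have $\chi=0$ by Lemma \ref{signs}(1), and Lemma \ref{isoobjects} concludes. So we may assume that $E$ is $\mu_H$-stable. Then $\hg^2(E)=0$, and it suffices to exclude $\hg^0(E)>0$.

Suppose that $\hg^0(E)>0$. Then the bundle $f_*E$ contains a stable bundle $V$ of positive degree, which gives a non-zero map $f^*V\to E$. Let $\beta=\epsilon B$, with $\epsilon>0$ rational and so small that $\deg_\beta$ is positive on $E$ and on $f^*V$. We have
\[
\ch_2^\beta(f^*V)=0,\qquad\ch_2^\beta(E)=-\epsilon\lambda x<0.
\]
Since $f^*V$ is stable for all $t$, the sheaf $E$ is unstable for small $t$. By (B4) and (B2) it is strictly semistable at some $t_0$, where it has an isotropic decomposition. Some factor $F$ has $\Hom(f^*V,F)\neq0$. Let $\bu_1=\bv(F)$ and let $\bu_2$ be the other vector, with $\bu_i=(r_i,x_i,y_i,s_i)$.

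As $F$ is stable for all $t$, we have $\ch_2^\beta(\bu_1)\geq0$, hence $\ch_2^\beta(\bu_2)<0$. From $\nu_{t_0}(F)=\nu_{t_0}(E)<0$ we get $r_1>0$. The class $\ch_1^\beta(\bu_1)$ has positive degree and square $2r_1\ch_2^\beta(\bu_1)\geq0$, so it is nef. Thus $x_1\geq0$ and $y_1>0$. If $x_1=0$, then $F$ is a pullback by Lemma \ref{isocoh}(3), which is excluded. So all entries of $\bu_1$ are positive, and $s_2<0$.

By Lemma \ref{signs}(2), $r_2\leq0$. Then $\ch_1^\beta(\bu_2)$ also has positive degree and non-negative square, so it is nef and non-zero. If $r_2=0$, this class is $c_1(\bu_2)$. If $r_2<0$, then $x_2\geq0$ and $x_2y_2=r_2s_2>0$, so $c_1(\bu_2)$ is ample. Both cases contradict Lemma \ref{signs}(2).
\end{proof}

\begin{Prop}\label{necessary}
Let $E\in\MM_H(\bv)$ be very general in an irreducible component, and suppose that $E$ does not have natural cohomology. Then either $E$ is not locally free and $x,y<0$, or $\bv$ is exceptional and $e_H>0$.
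\end{Prop}

\begin{proof}
The component is preserved by $\Pic^0(S)$, so $h^i(E)=\hg^i(E)$. If $\mu_H(E)=0$, only finitely many elements of $\Pic^0(S)$ admit a non-zero map to or from $E$, so $h^0=h^2=0$. Thus $\mu_H(E)\neq0$.

\textbf{Positive slope.} Here $h^2(E)=0$, so $h^0(E)$ and $h^1(E)$ are non-zero. We will show that $\bv$ is exceptional and that
\begin{equation}\label{strict}
|y|/\lambda>m|s|\quad\text{for some integer }m>|q_H|.
\end{equation}
This implies $e_H>0$. By Proposition \ref{chizero}, $s\neq0$. By Lemma \ref{limit}, $E$ is not $\sigma_{0,t}$-semistable for all $t$. By (B4) and (B2), it has an isotropic decomposition at some $t_0$, with vectors $\bu_i=(r_i,x_i,y_i,s_i)$ of degrees $d_i=\deg_0\bu_i>0$.

The factors are stable for all $t$. So the affine function $\nu_t(\bu_1)-\nu_t(\bu_2)$, which vanishes at $t_0$, is not identically zero. Order the vectors so that it is positive for $t<t_0$. Then
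\[
\frac{s_1}{d_1}>\frac{s_2}{d_2},\qquad\frac{r_1}{d_1}>\frac{1}{\mu_H(\bv)}>\frac{r_2}{d_2}.
\]
In particular $r_1>0$. Some factor has $\hg^0\neq0$ and some factor has $\hg^1\neq0$, so Lemma \ref{limit} gives $s_1\geq0\geq s_2$. If $s_1>0>s_2$, then all entries of $\bu_1$ are positive, and $c_1(\bu_2)$ is nef and non-zero if $r_2\leq0$. This contradicts Lemma \ref{signs}(2). So exactly one of $s_1,s_2$ vanishes.

Suppose that $s_1>0=s_2$. The factors with vector $\bu_1$ have $\hg^1=0$, so by Lemma \ref{isoobjects} a factor with vector $\bu_2$ is a pullback. By Lemma \ref{pullbackfactor}, $\bv$ is exceptional, $\bu_1=\bu(q)$ and $\bu_2=\bv(q)$. The entries of $\bu_1$ are positive, so $x,q,s>0$. From $\mu_H(\bu_1)<\mu_H(\bv)$ and \eqref{slopes} we get $q>q_H>0$, and $d_2>0$ means $y/\lambda>qs$. This proves \eqref{strict}.

Suppose that $s_1=0>s_2$. In the same way, $\bv$ is exceptional, $\bu_1=\bv(q)=(r_1,0,\lambda d,0)$ with $d>0$, and $\bu_2=\bu(q)$. Since $k=\langle\bv,\bu_1\rangle=\lambda dx+r_1|s|$ and $|s|\geq k$, we have $x\leq0$. Then $d_2>0$ forces $q<0$, so $y/\lambda=d+|q||s|$. If $x=0$, then $q_H=0$. If $x<0$, then $r_2>0$ and $\mu_H(\bu_2)>\mu_H(\bv)$, so \eqref{slopes} gives $|q|>|q_H|$. In both cases \eqref{strict} holds with $m=|q|$.

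\textbf{Negative slope.} Here $h^1(E)$ and $h^2(E)$ are non-zero. We go through the cases of Corollary \ref{trichotomy}. In case $a)$, apply the above to $E^*$. Being exceptional and condition \eqref{strict} are unchanged under $(x,y)\mapsto(-x,-y)$.

In case $b)$ we have $\hg^2(E^{**})\neq0$. By Lemma \ref{isocoh}, either $x,y<0$, or $E^{**}$ is a pullback and $y<0$. In the latter case $\bv=(1,0,y,-k)$ is exceptional, $m_H=0$ and $e_H>0$.

In case $c)$, the first Chern classes of the factors lie in one closed quadrant, by Lemma \ref{signs}(1). By Lemma \ref{isocoh}, some factor must then be a pullback $f^*V$, and $d=\deg V<0$. So $\bv$ is exceptional and the decomposition is $\bv(q)+k\bu(q)$, with $q=q_H$ by \eqref{slopes}. Lemma \ref{signs}(1) gives $qs\leq0$. Hence $y/\lambda=d+qs<0$, $m_H=|q|$ and $e_H=|d|>0$.
\end{proof}

We now describe the sheaves in the exceptional case.

\begin{Prop}\label{structure}
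Let $\bv$ be exceptional, with $x\neq0$ and $e_H>0$, and let $q=\pm m_H$ have the sign of $x$. Then $\bv(q)$ and $\bu(q)$ have positive rank, and $\MM_H(\bv)\neq\varnothing$. Every typical $E\in\MM_H(\bv)$ is an extension
\[
0\to T\to E\to F_0\to0\quad\text{if }x>0,\qquad 0\to F_0\to E\to T\to0\quad\text{if }x<0,
\]
where $F_0$ is a stable bundle with vector $\bv(q)$, and $T$ is a direct sum of $k$ non-isomorphic mobile bundles with vector $\bu(q)$.
\end{Prop}

\begin{proof}
We have $y\neq0$, and $xy=k+rs$ has the sign of $s$ because $|s|\geq k$. So $qs$ has the sign of $y$, and $\bv(q)=(r_0,0,\lambda d,0)$, where $d=\pm e_H$ also has the sign of $y$. The equality $\langle\bv,\bv(q)\rangle=k$ reads $r_0s=\lambda dx-k$. Since $|x|>k$, it gives $r_0>0$. Clearly $\bu(q)$ has rank at least $n$. Hence $r\geq3$, and $E$ is locally free by Corollary \ref{trichotomy}.

Let $\mu_\theta=(\theta x+y)/r$ be the slope for the polarization $A_0+\theta B_0$, and let $q_\theta$ be the corresponding value of $q_H$. Put $\theta_0=b/a$. As $\theta$ grows, $|q_\theta|$ increases strictly from $0$ to $r/(\lambda|x|)$, and this limit exceeds $m_H$ because $r_0>0$. So $q_{\theta_1}=q$ for a unique $\theta_1\geq\theta_0$, which is rational. By \eqref{slopes}, $\bv(q)$ and $\bu(q)$ have the same $\mu_{\theta_1}$-slope. They are the vectors of semistable bundles $f^*V$ and $\pi_*F'$, so Lemma \ref{crossing}, applied to $f^*V\oplus(\pi_*F')^{\oplus k}$, shows that $\MM_H(\bv)\neq\varnothing$.

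\textbf{Step 1.} \emph{If $E$ is strictly $\mu_\theta$-semistable for a rational $\theta\leq\theta_1$, then $q_\theta\in\ZZ$ and its isotropic decomposition is $\bv(q_\theta)+k\bu(q_\theta)$.}

The decomposition is as in case (I), because $\gcd(r,n)=1$. Let $\xi_1<\xi_2$ be the values of $|x|/r$ on its two vectors, and let $R_1,R_2$ be the total ranks of the corresponding factors. By Lemma \ref{signs}(1), $\xi_1,\xi_2$ are Farey neighbors and $\xi:=|x|/r=(R_1\xi_1+R_2\xi_2)/r$. Two isotropic vectors have pairing $-r_1r_2(\frac{x_1}{r_1}-\frac{x_2}{r_2})(\frac{y_1}{r_1}-\frac{y_2}{r_2})$. As the two slopes agree, this yields
\[
k=\theta R_1R_2(\xi_2-\xi_1)^2=\theta r^2(\xi_2-\xi)(\xi-\xi_1).
\]
The same computation for $\bv(q)+k\bu(q)$ gives
\[
k=\theta_1r^2\left(\frac1{\lambda m_H}-\xi\right)\xi.
\]
If $\xi_1>0$, every fraction strictly between $\xi_1$ and $\xi_2$ has numerator at least $2$. Then $\xi_2\leq1/(\lambda m_H)$, and the two equalities give $\theta>\theta_1$, a contradiction. So one of the two vectors has the form $(r',0,y',0)$. Its pairing with $\bv$ is $xy'\neq1$, so it is $\bv_0$ rather than $\bu$. As $\lambda\mid y$ and $\bu$ is induced, $\lambda\mid y'$. We conclude by Lemma \ref{pullbackfactor} and \eqref{slopes}.

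In the situation of Step 1, the vector $(r',x',y',s')$ of a saturated subsheaf of the same $\mu_\theta$-slope is a combination of $\bv(q_\theta)$ and $\bu(q_\theta)$. Therefore
\begin{equation}\label{tie}
\frac{s'}{r'}-\frac sr=\frac sx\left(\frac{x'}{r'}-\frac xr\right),\quad\text{where $s/x$ has the sign of $y$.}
\end{equation}

\textbf{Step 2.} \emph{The bundle $E$ is $\mu_{\theta_1}$-semistable.}

Otherwise, let $\theta\in[\theta_0,\theta_1)$ be the last value at which it is semistable. There $E$ has a saturated subsheaf of the same slope with $x'/r'>x/r$. By Step 1, $|q_\theta|$ is an integer in $[\,|q_H|,m_H)$. By the definition of $m_H$, this forces $\theta=\theta_0$ and $y>0$. Then \eqref{tie} contradicts Gieseker semistability.

\textbf{Step 3.} By Lemma \ref{pairingone}, applied to $E[1]$ and $-\bu(q)$, the bundle $E$ is not $\mu_{\theta_1}$-stable. By Step 1 it has a factor $F_0$ with vector $\bv(q)$ and mobile factors $F_1,\dots,F_k$ with vector $\bu(q)$. Every saturated subsheaf of the same $\mu_{\theta_1}$-slope has $x'/r'\geq x/r$. If $\theta_0<\theta_1$, this follows from $\mu_{\theta_0}$-semistability. If $\theta_0=\theta_1$, then $y<0$, and it follows from \eqref{tie} and Gieseker semistability. Hence, in a Jordan-H\"older filtration, $F_0$ comes last if $x>0$ and first if $x<0$. Finally, for distinct $i,j\geq1$ the groups $\Hom(F_i,F_j)$ and $\Ext^2(F_i,F_j)$ vanish and $\chi(F_i,F_j)=0$. So $\Ext^1(F_i,F_j)=0$, and $T$ is a direct sum.
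\end{proof}

\begin{proof}[Proof of Thm. \ref{main2}]
We examine the two possibilities of Proposition \ref{necessary}.

Suppose first that $x,y<0$ and that the general sheaf $E$ of a component is not locally free. We are in case $b)$ of Corollary \ref{trichotomy}, and $E^{**}$ has only $H^2$. This gives the cohomology stated in 1) and 2). In rank one all components are of this kind. In rank two, \eqref{induced} gives $2\mid x$ and $\lambda\mid y$, and $E$ is the kernel of a surjection $\pi_*L\to\OO_p$, where $L$ is a line bundle on $X$ of class $\frac x2A_X+\frac y\lambda B_X$. Conversely, under the numerical conditions of 2), $\pi_*L$ is stable for general such $L$, and these kernels form an irreducible family with $2+2+1=\bv^2+1$ moduli. By Lemma \ref{parameters} and (B4), the moduli space of $\mu_H$-stable sheaves has dimension at most $\bv^2+1$. So they are dense in exactly one component.

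Now let $\bv$ be exceptional with $e=e_H>0$. If $x=0$, then $r=1$, $s=-k$ and $E=\mathscr I_Z\otimes L$, with $Z$ of length $k$. On exactly one component $L$ is a pullback; on the others it is acyclic. If $L$ is a pullback and $Z$ is general, then $h^0(E)=y/\lambda-k=e$ for $y>0$, and $h^2(E)=|y|/\lambda=e$ for $y<0$. This is 3).

Let $x\neq0$, and use the notation of Proposition \ref{structure}. The class $c_1(T)$ lies in the same open quadrant as $c_1(\bv)$, so $T$ has a single non-zero cohomology group, of dimension $|s|$, in the degree given by Lemma \ref{isocoh}(1). If $F_0$ is not a pullback, it is acyclic and $E$ has natural cohomology. If it is a pullback, its cohomology is $(e,e,0)$ for $y>0$ and $(0,e,e)$ for $y<0$. For each of the four signs of $(x,y)$ the connecting maps vanish for degree reasons. So $h^i(E)=h^i(T)+h^i(F_0)$, as stated in 3).

By Lemma \ref{isocoh}(4), $F_0$ becomes a pullback after a twist by $\Pic^\tau(S)$, so some component is of this kind. There is only one, because these extensions form an irreducible family. Indeed, $F_0=f^*V$ with $V$ in an irreducible moduli space on $C$, the summands of $T$ are direct images of points of $Y_{\pi^*\bu(q)/n}$, and the group of extensions has constant dimension $k$.
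\end{proof}

\begin{proof}[Proof of Cor. \ref{wbncor}]
In case 3) of Theorem \ref{main2}, we have $x\neq0$ since $r\geq2$. For types $4,6,7$, the bundle $F_0$ is always a pullback by Lemma \ref{isocoh}(4), so the property fails. For the other types, twisting the component in 3) by an element of $\Pic^\tau(S)\smallsetminus\Pic^0(S)$ gives sheaves with natural cohomology.

In case 2), it suffices to find a bundle in $\MM_H(\bv)$. Up to a twist, $\bv$ is $(2,0,0,-1)$ or $(2,2,1,0)$. For the first vector, the Serre construction gives a locally free extension of $\mathscr I_p$ by $\OO_S$, because $H^0(\omega_S)=0$. For the second, take the sum of two line bundles of classes $2A_0$ and $B_0$. Each is slope semistable for some polarization, and Lemma \ref{crossing} applies.
\end{proof}

\section{Ulrich bundles on bielliptic surfaces}

By Lemma \ref{ulrichbasic}, only the existence statements of Theorem \ref{main} remain. We look for $F=E(-H)$, with Mukai vector $(r,x,y,0)$, such that $F$ and $F(-H)$ are acyclic.

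\begin{Lem}\label{existence}
Let $r\geq2$, and let $L$ be a line bundle of class $xA_0+yB_0$ with $x,y>0$. For every $H$, there is a $\mu_H$-semistable bundle with Mukai vector $(r,x,y,0)$ and determinant algebraically equivalent to $L$.
\end{Lem}

\begin{proof}
The map $X\to B/G_0$ is $\Gamma$-equivariant, with fiber class $A_X=\pi^*A_0$, and $\Gamma$ has a fixed point $o$ on the elliptic curve $B/G_0$. For coprime $r',x'$ with $r'>0$, there is a unique stable bundle on this curve with rank $r'$ and determinant $\OO(x'o)$. It is invariant and simple, so it is linearizable for the cyclic group $\Gamma$. Its inverse image on $X$ descends to a semistable bundle on $S$ with vector $(r',x',0,0)$. Taking direct sums, we get a semistable bundle $F_1$ with vector $(r-1,x,0,0)$.

The bundle $F_1\oplus(L\otimes\det F_1^{*})$ has vector $(r,x,y,0)$ and determinant $L$. It is slope semistable for the polarization $xA_0+(r-1)yB_0$. Now apply Lemma \ref{crossing}.
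\end{proof}

\begin{proof}[Proof of Thm. \ref{main}, part 1)]
A line bundle has isotropic Mukai vector, so $r\geq2$ is necessary. Let $r\geq2$, and let $F$ be very general in any component of $\MM^\mu_H(r,x,y,0)$ that contains a bundle. Such components exist by Lemma \ref{existence}. Both $F$ and $F^*(H)$ are typical, and
\[
\bv(F^*(H))=(r,\ ra-x,\ rb-y,\ 0)=(r,\ ay/b,\ bx/a,\ 0).
\]
By Proposition \ref{chizero} and Serre duality, $F\otimes\alpha$ and $F(-H)\otimes\alpha$ are acyclic for all but finitely many $\alpha\in\Pic^0(S)$. So $F(H)\otimes\alpha$ is Ulrich.

Suppose that $F$ is not $\mu_H$-stable. Then it is as in case $c)$ of Corollary \ref{trichotomy}. By Lemma \ref{signs}(1), both vectors of the decomposition have $\chi=0$. They have slope $ab$, so they are $r_1(1,a,0,0)$ and $r_2(1,0,b,0)$, with pairing $r_1r_2ab$. Mobile bundles have rank divisible by $n$, so this pairing is at least $2$ in case (I) and at least $4$ in case (II), a contradiction. This proves density. By Lemma \ref{parameters}, the general $F$ is not isomorphic to $F\otimes\omega_S$, so the moduli space is smooth at $F$, of dimension $2xy+1$.

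It remains to prescribe the determinant. Given $L$ of class $xA_0+yB_0$, Lemma \ref{existence} allows us to choose $F$ with $\det F$ algebraically equivalent to $L$. After a twist, $\det F\cong L$. We write $\Pic^0(S)$ additively.

The curve $A$ acts on $S$ by translations $t_z$. For a line bundle $L'$, the map $z\mapsto t_z^*L'\otimes L'^{-1}$ is a homomorphism $A\to\Pic^0(S)$. It is additive in $L'$ and depends only on its numerical class. For the class $A_0$ it is zero, since the fibers of $g$ are preserved. For $B_0$ it is an isogeny $\phi$. Hence the bundles
\[
F_z=t_{rz}^*F\otimes\bigl(-y\phi(z)\bigr),\qquad z\in A,
\]
all have determinant $L$, and
\[
H^\bullet(F_z)\cong H^\bullet\bigl(F\otimes(-y\phi(z))\bigr),\qquad H^\bullet(F_z(-H))\cong H^\bullet\bigl(F(-H)\otimes((rb-y)\phi(z))\bigr).
\]
Since $0<y<rb$, both vanish for general $z$. Then $F_z(H)$ is a $\mu_H$-stable Ulrich bundle with determinant $L(rH)$.
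\end{proof}

\begin{proof}[Proof of Thm. \ref{main}, part 2)]
The involution $E\mapsto E^*(3H)\otimes\omega_S$ preserves Ulrich bundles and exchanges the cases $x=0$ and $y=0$. So let $x=0$ and $y=rb$. By Lemmas \ref{ulrichbasic} and \ref{semihom}, the ranks of Ulrich bundles are the sums of ranks of stable ones with $x=0$. It suffices to verify the last column of Table \ref{ranks}.

Let $F$ be a stable bundle with vector $r(1,0,b,0)$. Then $F(-H)$ has vector $r(1,-a,0,0)$. By Lemma \ref{isocoh}, some twist of $F(H)$ by $\Pic^0(S)$ is Ulrich if and only if $F$ is not a pullback. A stable bundle on $C$ has coprime rank and degree. So $F$ can be a pullback only if $\lambda\mid b$ and $r=1$, or $\lambda\nmid b$ and $r=\lambda$.

Fix a line bundle $L$ of class $bB_0$ and write $F=F'\otimes L$. As in Lemma \ref{semihom}, $\pi^*F'$ is a direct sum of numerically trivial line bundles. Choose one of them, and let $j$ be the length of its $\Gamma$-orbit. Its stabilizer is cyclic, so it descends to some $N\in\Pic^\tau(S_j)$, which we can choose with $\Hom(N,\pi_j^*F')\neq0$. The Galois conjugates of $N$ are distinct, so $\pi_{j*}N$ is stable. By adjunction $F'\cong\pi_{j*}N$. Hence $r$ divides $n$, and the stable bundles with vector $r(1,0,b,0)$ are exactly the bundles
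\[
L\otimes\pi_{r*}N,\qquad N\in\Pic^\tau(S_r)\text{ with $r$ distinct conjugates.}
\]

\textbf{Case $r=n$.} These bundles form a two-dimensional family, so the general one is not a pullback.

\textbf{Case $r=1$.} All line bundles of class $bB_0$ are pullbacks exactly when $\lambda\mid b$ and $\Pic^\tau(S)=\Pic^0(S)$. The second condition means that $S$ has type $4$, $6$ or $7$.

\textbf{Case $1<r<n$.} Here $S$ has type $3$, $4$ or $7$, and $r$ is prime. The condition on $N$ is that $N\notin\pi_r^*\Pic^\tau(S)$. Such $N$ exist, since by Table \ref{types} the group $\Pic^\tau(S_r)$ has more components than $\Pic^\tau(S)$. The resulting bundle can be a pullback only if $S$ has type $4$, $r=2$ and $b$ is odd. In that case $S_2$ has type $2$, and $N$ ranges over the non-identity component of $\Pic^\tau(S_2)$. So all stable bundles with vector $(2,0,2b,0)$ differ by twists by $\Pic^0(S)$. One of them is $f^*V$, with $V$ stable of rank $2$ and degree $b$. Therefore all of them are pullbacks.

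These three cases give Table \ref{ranks}.
\end{proof}

\end{document}
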